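\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rL}{\mathrm{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{Modulo $p$ theta correspondence for dual pairs of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
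\begin{abstract}
We construct a theta correspondence for the $p$-adic dual pairs $(\GL_m(D),\GL_n(D))$ with coefficients of characteristic $p$. The usual definition degenerates in this setting, so we replace coinvariants by a functor built from transfer maps, which agrees with them in characteristic zero. We prove Howe duality for the resulting lift and determine the lift of every irreducible admissible representation, including the supersingular ones.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-archimedean local field of residue characteristic $p$ and $D$ a finite-dimensional central division algebra over $F$. Put $G_m=\GL_m(D)$ and let $M_{n,m}$ be the space of $n\times m$ matrices over $D$. The groups $G_m$ and $G_n$ form a dual pair of type II. Up to a twist, its Weil representation is
\[
\omega_{m,n}=C_c^\infty(M_{n,m}),\qquad ((g,h)f)(x)=f(h^{-1}xg).
\]
Over the complex numbers, Howe duality \cite{How79} says that the irreducible quotients $\pi\boxtimes\pi'$ of $\omega_{m,n}$ have multiplicity one and form the graph of a partial bijection. M\'inguez \cite{Min08} proved this in an explicit form, and also for coefficients of banal characteristic $\ell\ne p$.

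We consider coefficients in an algebraically closed field $C$ of characteristic $p$. The problem of finding a theta correspondence in this case was raised by Shin \cite{Shi12}, who constructed modulo $p$ Weil representations. For pairs of type II the space $\omega_{m,n}$ makes sense over $C$, but the classical formulation fails: the only irreducible admissible quotient $\pi\boxtimes\pi'$ is the trivial representation (Proposition~\ref{prop:naive}). The cause is the absence of a $C$-valued Haar measure. So the lift itself has to be redefined. In this paper we give a definition and prove Howe duality for it, with no restriction on $F$, $D$, $p$, $m$ or $n$.

Let $V$ be a smooth representation of a locally profinite group $H$. For compact open subgroups $U'\subset U$, let $\tr_{U/U'}\colon V^{U'}\to V^U$ be the transfer $v\mapsto\sum_{u\in U/U'}uv$. Let $V_{[H]}$ be the quotient of $\bigoplus_UV^U$ by the relations
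\begin{equation}\label{eq:relations}
[v]_{U'}=[\tr_{U/U'}v]_U,\qquad [hv]_{hUh^{-1}}=[v]_U\quad(h\in H),
\end{equation}
where $[v]_U$ denotes $v\in V^U$ placed in the summand of index $U$. For a smooth representation $\pi$ of $G_m$, we define a smooth representation of $G_n$ by
\[
\Theta_n(\pi)=(\omega_{m,n}\otimes\pi)_{[G_m]}.
\]
In characteristic zero and for unimodular $H$, the map $[v]_U\mapsto\vol(U)^{-1}v$ identifies $V_{[H]}$ with the coinvariants $V_H$. So there $\Theta_n(\pi)$ is the usual big theta lift of the contragredient of $\pi$.

Here is the main theorem. We write $\times$ for unnormalized induction from an upper block triangular subgroup, and $\one_l$ for the trivial representation of $G_l$.

\begin{thm}\label{thm:intro}
Let $\pi$ and $\pi'$ be irreducible admissible representations of $G_m$ and $G_n$ over $C$.
\begin{enumerate}
\item The representation $\Theta_n(\pi)$ is admissible, of length at most four. If it is not zero, its maximal semisimple quotient $\theta_n(\pi)$ is irreducible.
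\item If $n\ge m$, then $\Theta_n(\pi)\ne0$, and $\theta_n(\pi)$ is the unique irreducible subrepresentation of $\pi\times\one_{n-m}$.
\item We have $\theta_n(\pi)\simeq\pi'$ if and only if $\theta_m(\pi')\simeq\pi$.
\end{enumerate}
\end{thm}

Thus $\theta_n$ and $\theta_m$ are mutually inverse bijections between the representations whose lifts are not zero. We also find the first occurrence of each $\pi$ (Theorem~\ref{thm:main}). The supersingular representations of $G_m$ are not classified in general, and the proof does not need them to be.

In Section~\ref{sec:prelim} we recall the classification of irreducible representations in terms of supersingular ones \cite{Her11,AHHV17} and establish the formal properties of $V_{[H]}$. For a unipotent radical $N$ and admissible $V$, the space $V_{[N]}$ is Emerton's ordinary part \cite{Eme10}.

In Section~\ref{sec:lifts} we compute lifts. As in the complex theory \cite{Kud86,Min08}, we stratify $M_{n,m}$ by rank. The new feature is that a transfer kills the contribution of a point whose stabilizer in $N$ is not trivial. As a result, the induction principle becomes an isomorphism
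\[
\Theta_n(\tau\times\rho)\simeq\tau\times\Theta_{n-k}(\rho)
\]
for all smooth representations $\tau$ of $G_k$ and $\rho$ of $G_j$ with $j\ge1$ (Proposition~\ref{prop:induction}). This replaces the arguments with contragredients, which are not available in characteristic $p$. For non-vanishing we use a formal version of the zeta integrals of Godement and Jacquet \cite{GJ72}. In Section~\ref{sec:howe} we combine these results to prove the theorem.

Dual pairs of type I are not treated here.

\section{Notation and Preliminaries}\label{sec:prelim}
\subsection{Notation}
Representations are smooth and defined over $C$. Let $\cO$ be the ring of integers of $D$, $\mathfrak p$ its maximal ideal and $\varpi$ a uniformizer of $F$. Put $K_m=\GL_m(\cO)$ and let $I_m(1)\subset K_m$ be a pro-$p$-Iwahori subgroup. The group $G_0$ is trivial.

For $m=k+j$, let $P_{k,j}=(G_k\times G_j)N_{k,j}$ be the upper block triangular subgroup of $G_m$, and $\overline N_{k,j}$ the opposite unipotent radical. Put $\tau\times\rho=\Ind_{P_{k,j}}^{G_m}(\tau\boxtimes\rho)$. This product is associative and exact in each variable. The functor $\Ind_{P_{k,j}}^{G_m}$ has a left adjoint $\rL_k$ and a right adjoint $\rR_k$. On admissible representations, $\rR_k$ is the ordinary part for the opposite parabolic subgroup \cite{Eme10,Vig16,AHV19}. For $k=0$ or $k=m$ these functors are the identity.

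We identify $\omega_{m,n}\otimes\pi$ with $C_c^\infty(M_{n,m},\pi)$, on which $g\in G_m$ acts by $(g\Phi)(x)=\pi(g)\Phi(xg)$.

The following elementary fact explains why we do not use ordinary quotients.

\begin{prop}\label{prop:naive}
Let $\pi,\pi'$ be irreducible admissible representations of $G_m,G_n$. If there is a non-zero map $\lambda\colon\omega_{m,n}\to\pi\boxtimes\pi'$, then $\pi$ and $\pi'$ are trivial.
\end{prop}
\begin{proof}
We may assume $mn>0$. Let $f\in\omega_{m,n}$ vanish at $0$. Take an open pro-$p$ subgroup $U\subset F^\times$ which fixes $f$ and acts trivially on $\pi$, and a proper open subgroup $U'\subset U$. The free action of $U$ on $M_{n,m}\setminus\{0\}$ has a continuous section, so $f=\tr_{U/U'}f'$ for some $f'$. Then $\lambda(f)=[U:U']\lambda(f')=0$. Hence $\lambda$ factors through evaluation at $0$.
\end{proof}

\subsection{Irreducible representations}\label{subsec:irr}
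Let $\bs=(\sigma_1,\dots,\sigma_r)$ be a sequence of irreducible admissible supercuspidal representations of $G_{m_1},\dots,G_{m_r}$, with $\sum m_i=m$. Supercuspidal is equivalent to supersingular, and every irreducible admissible representation of $G_1$ is supercuspidal. We call $k=m_1+\dots+m_i$, for $0<i<r$, a \emph{break} of $\bs$. It is a \emph{link} if $\sigma_i$ and $\sigma_{i+1}$ are the same one-dimensional representation of $G_1$.

Let $J$ be a set of links. Let $P$ be the standard parabolic subgroup with blocks $m_1,\dots,m_r$, and let $Q$ be obtained from $P$ by merging blocks along $J$. Put $I(\bs,J)=I(P,\sigma_1\boxtimes\dots\boxtimes\sigma_r,Q)$, in the notation of \cite{AHHV17}. The group denoted there by $P(\sigma)$ is obtained by merging along all the links. For $G_m$, the results of \cite{AHHV17} and \cite[Theorem~1.1]{AHV19} read as follows.

\begin{thm}\label{thm:classification}
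\begin{enumerate}
\item The map $(\bs,J)\mapsto I(\bs,J)$ is a bijection onto the isomorphism classes of irreducible admissible representations of $G_m$. The composition factors of $\sigma_1\times\dots\times\sigma_r$ are the $I(\bs,J)$, each with multiplicity one.
\item Let $\pi=I(\bs,J)$ and $0<k<m$. If $k$ is a break, cut $(\bs,J)$ at $k$, discarding $k$ from $J$, and let $\pi_{\le k}$ and $\pi_{>k}$ be the representations attached to the two halves. Then:
\begin{itemize}
\item $\rR_k\pi=\pi_{\le k}\boxtimes\pi_{>k}$ if $k$ is a break and $k\notin J$, and $\rR_k\pi=0$ otherwise;
\item $\rL_k\pi=\pi_{\le k}\boxtimes\pi_{>k}$ if $k\in J$ or $k$ is a break which is not a link, and $\rL_k\pi=0$ otherwise.
\end{itemize}
\item If $k$ is a break which is not a link, then $\pi=\pi_{\le k}\times\pi_{>k}$. If $r\ge2$ and all breaks are links, then $\pi$ is a twist by a character of the generalized Steinberg representation $\St_Q$.
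\end{enumerate}
\end{thm}

In particular $\one_m$ corresponds to $\bs=(\one_1,\dots,\one_1)$ and $J=\{1,\dots,m-1\}$.

\begin{lem}\label{lem:product}
Let $\sigma=I(\bs,J)$ and $\rho=I(\bs',J')$ be representations of $G_k$ and $G_j$, with $k,j\ge1$. Put $J''=J\cup(k+J')$ and $\sigma\diamond\rho=I(\bs\bs',J'')$.
\begin{enumerate}
\item The maximal semisimple quotient of $\sigma\times\rho$ is $\sigma\diamond\rho$.
\item If $k$ is not a link of $\bs\bs'$, then $\sigma\times\rho$ is irreducible. Otherwise it has length two, and its unique irreducible subrepresentation is $I(\bs\bs',J''\cup\{k\})$.
\end{enumerate}
\end{lem}
\begin{proof}
The irreducible quotients and subrepresentations are given by Theorem~\ref{thm:classification}(2) and adjunction. If $k$ is not a link, we apply part (3) of that theorem. If $k$ is a link, we have found two distinct composition factors of $\sigma\times\rho$ for every pair $(J,J')$. These exhaust the list in part (1) for $\bs\bs'$, so there are no others.
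\end{proof}

We put $\sigma\diamond\one_0=\sigma$ and $\one_0\diamond\rho=\rho$. Let $\pi^{+l}$ be the unique irreducible subrepresentation of $\pi\times\one_l$. For $\pi=I(\bs,J)$, let $t(\pi)$ be the largest $j\ge0$ such that the last $j$ terms of $\bs$ are $\one_1$ and the $j-1$ breaks between them belong to $J$. The next lemma is immediate from Theorem~\ref{thm:classification} and Lemma~\ref{lem:product}.

\begin{lem}\label{lem:tail}
Let $\pi$ and $\sigma$ be irreducible admissible, and let $j\ge1$, $l\ge0$.
\begin{enumerate}
\item We have $\pi\simeq\sigma\diamond\one_j$ if and only if $\rR_{m-j}\pi\simeq\sigma\boxtimes\one_j$. Such a $\sigma$ exists if and only if $t(\pi)=j$.
\item If $t(\sigma)=0$, then $\sigma^{+l}=\sigma\diamond\one_l=\sigma\times\one_l$.
\item We have $(\sigma\diamond\one_j)^{+l}=\sigma\diamond\one_{j+l}$ and $t(\pi^{+l})=t(\pi)+l$.
\end{enumerate}
\end{lem}

\subsection{Transfer coinvariants}
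Let $H$ be a locally profinite group. Suppose that $H$ is a closed normal subgroup of a group $\widetilde H$ which acts smoothly on $V$. Then $\widetilde H/H$ acts smoothly on $V_{[H]}$ by $g[v]_U=[gv]_{gUg^{-1}}$.

\begin{lem}\label{lem:shapiro}
Let $S\subset H$ be a closed subgroup and $W$ a representation of $S$. There is a natural isomorphism
\[
\alpha\colon(\cInd_S^HW)_{[H]}\xrightarrow{\sim}W_{[S]},\qquad [f]_U\mapsto\sum_{h\in S\backslash H/U}[f(h)]_{S\cap hUh^{-1}}.
\]
\end{lem}
\begin{proof}
For $w\in W^{S\cap U}$, let $f_{U,w}$ be the $U$-invariant function supported on $SU$ with value $w$ at $1$. For $U'\subset U$ we have
\begin{equation}\label{eq:mackey}
\tr_{U/U'}f_{U',w}=f_{U,w'},\qquad w'=\tr_{(S\cap U)/(S\cap U')}w.
\end{equation}
The formula for $\alpha$ respects the second relation in \eqref{eq:relations}. Every $U'$-invariant function is a sum of functions supported on one double coset, and each of these is a translate of some $f_{hU'h^{-1},w}$. So \eqref{eq:mackey} shows that $\alpha$ respects the first relation too. It also follows that the classes $[f_{U,w}]_U$ span the source.

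Let $T\subset S$ be a compact open subgroup. There is a compact open $U\subset H$ with $S\cap U=T$, namely $TU_0$ for a small $U_0$ normalized by $T$. Put $\beta([w]_T)=[f_{U,w}]_U$. By \eqref{eq:mackey}, applied to the intersection of two choices, this does not depend on $U$. Applied to $T'U_0\subset TU_0$, the same formula shows that $\beta$ respects transfers. It clearly respects conjugation by $S$. Thus $\beta$ is a surjection with $\alpha\beta=\mathrm{id}$.
\end{proof}

\begin{lem}\label{lem:stages}
Let $H=L\ltimes N$, where $N$ is a finite-dimensional $F$-vector space on which $L$ acts linearly. Then $V_{[N]}=\varinjlim V^{N_0}$, the limit being taken along transfers over the lattices $N_0\subset N$. Moreover there is a natural isomorphism
\[
V_{[H]}\xrightarrow{\sim}(V_{[N]})_{[L]},\qquad[v]_U\mapsto\bigl[[v]_{U\cap N}\bigr]_{\overline U},
\]
where $\overline U$ is the image of $U$ in $L$.
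\end{lem}
\begin{proof}
Every compact subset of $N$ lies in a lattice. Hence the conjugation relations for $N$ already hold in the limit, which gives the first statement.

The displayed map respects conjugation. To see that it respects the transfer from $U'$ to $U$, pass through the intermediate group $U'(U\cap N)$.

Let $T\subset L$ be a compact open subgroup. The $T$-stable lattices are cofinal, and every $T$-orbit in $V$ is finite. So $(V_{[N]})^T=\varinjlim V^{TN_0}$. The rule $[[v]_{N_0}]_T\mapsto[v]_{TN_0}$ respects \eqref{eq:relations} and gives a right inverse of the displayed map. This right inverse is surjective, because every $U$ lies in a group $\overline UN_0$.
\end{proof}

\begin{lem}\label{lem:openclosed}
Let $Y$ be a locally profinite space with a right action of $H$, and $Z\subset Y$ a closed stable subset. For any representation $V$ of $H$, the sequence
\[
C_c^\infty(Y\setminus Z,V)_{[H]}\to C_c^\infty(Y,V)_{[H]}\to C_c^\infty(Z,V)_{[H]}\to0
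\]
is exact.
\end{lem}
\begin{proof}
The functor $(\cdot)_{[H]}$ is a cokernel of a natural map between direct sums of functors $(\cdot)^U$. So it suffices to show that restriction to $Z$ is surjective on $U$-invariants.

Let $\Phi\in C_c^\infty(Z,V)^U$ and take any extension $\widetilde\Phi\in C_c^\infty(Y,V)$. The $U$-orbit of $\widetilde\Phi$ is finite. Hence the set $E$ of points at which the functions $u\widetilde\Phi$ do not all agree is compact and open. It is $U$-stable and does not meet $Z$. Setting $\widetilde\Phi$ equal to zero on $E$ gives an invariant extension.
\end{proof}

We will also use the following observation. If $Q\subset G_n$ is a parabolic subgroup and $W$ is a representation of $H\times Q$, then
\begin{equation}\label{eq:indcommute}
(\Ind_Q^{G_n}W)_{[H]}\simeq\Ind_Q^{G_n}(W_{[H]}).
\end{equation}
Indeed, there is an obvious $G_n$-equivariant map, and a continuous section of $G_n\to Q\backslash G_n$ identifies both sides with $C^\infty(Q\backslash G_n)\otimes W_{[H]}$.

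\begin{lem}\label{lem:ordinary}
If $\pi$ is an admissible representation of $G_{k+j}$, then $\pi_{[\overline N_{k,j}]}\simeq\rR_k\pi$ as representations of $G_k\times G_j$, naturally in $\pi$.
\end{lem}
\begin{proof}
We may assume $k,j\ge1$. Let $\overline N_0=\overline N_{k,j}\cap K_{k+j}$ and $z=\diag(1_k,\varpi1_j)$. An element $g$ of the Levi subgroup with $g\overline N_0g^{-1}\subset\overline N_0$ sends $[v]_{\overline N_0}$ to $[h_gv]_{\overline N_0}$, where $h_gv=\tr_{\overline N_0/g\overline N_0g^{-1}}(gv)$ is Emerton's Hecke action. By Lemma~\ref{lem:stages}, $\pi_{[\overline N_{k,j}]}$ is the localization of $\pi^{\overline N_0}$ at $h_z$.

The space $\pi^{\overline N_0}$ is the union of the invariants under the groups generated by $\overline N_0$ and a principal congruence subgroup. These subspaces are finite-dimensional and stable under $h_z$. So the localization is the summand on which $h_z$ is bijective, which is the ordinary part.
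\end{proof}

\begin{lem}\label{lem:hecke}
Let $V$ be a representation of $G_m$, and $\mathcal H$ the Hecke algebra of $I_m(1)$.
\begin{enumerate}
\item The map $V^{I_m(1)}\to V_{[G_m]}$ is surjective. It is $\mathcal H$-linear if $\mathcal H$ acts on the target by its character on $\one_m$.
\item The space $(\one_m)_{[G_m]}$ is one-dimensional, with basis $[1]_{K_m}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $I=I_m(1)$. Every compact subgroup is conjugate to a subgroup of $K_m$, so the classes $[v]_{K_m}$ span $V_{[G_m]}$. For $v\in V^{K_m}$ we have $[v]_I=[K_m:I][v]_{K_m}$, and this index is prime to $p$. For $v\in V^I$ and $g\in G_m$,
\[
[\tr_{I/I\cap gIg^{-1}}gv]_I=[gv]_{I\cap gIg^{-1}}=[v]_{g^{-1}Ig\cap I}=[I:g^{-1}Ig\cap I]\,[v]_I.
\]
This proves (1). For (2), note that $\vol(K_m)/\vol(U)$ is an integer for each compact open $U$. Sending $[1]_U$ to this integer modulo $p$ respects \eqref{eq:relations}.
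\end{proof}

\section{Theta lifts}\label{sec:lifts}
\subsection{Parabolic induction}
\begin{prop}\label{prop:induction}
Let $\tau$ and $\rho$ be representations of $G_k$ and $G_j$, with $j\ge1$. If $n<k$, then $\Theta_n(\tau\times\rho)=0$. If $n\ge k$, there is an isomorphism
\[
\Theta_n(\tau\times\rho)\simeq\tau\times\Theta_{n-k}(\rho),
\]
natural in $\tau$ and $\rho$.
\end{prop}
\begin{proof}
We may assume $k\ge1$. Put $m=k+j$, $P=P_{k,j}$, $L=G_k\times G_j$, $W=\tau\boxtimes\rho$ and $N=N_{k,j}=M_{k,j}$. We have $\omega_{m,n}\otimes\Ind_P^{G_m}W=\Ind_P^{G_m}(\omega_{m,n}\otimes W)$. By Lemmas~\ref{lem:shapiro} and~\ref{lem:stages},
\[
\Theta_n(\tau\times\rho)\simeq\bigl(C_c^\infty(M_{n,m},W)_{[N]}\bigr)_{[L]}.
\]
Write $x=(x_1,x_2)$, where $x_1$ consists of the first $k$ columns. Then $u\in N$ acts by $(x_1,x_2)\mapsto(x_1,x_2+x_1u)$. Let $Y$ be the open set on which $x_1$ has rank $k$.

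Let $\Phi$ be invariant under a lattice $N_0$, and put $N_1=\varpi^{-1}N_0$. Then
\[
(\tr_{N_1/N_0}\Phi)(x)=\sum_{u\in N_1/N_0}\Phi(x_1,x_2+x_1u).
\]
Suppose $x\notin Y$. Since $j\ge1$, the set $\{u\in N\mid x_1u=0\}$ is a non-zero $F$-subspace. Its intersection with $N_1$ has a non-trivial image in the $p$-group $N_1/N_0$. The summand is constant on the cosets of this image, so the sum is zero.

Therefore $\tr_{N_1/N_0}\Phi\in C_c^\infty(Y,W)$, and the map
\[
C_c^\infty(Y,W)_{[N]}\to C_c^\infty(M_{n,m},W)_{[N]}
\]
is surjective. It is also injective, being a filtered limit of injections. If $n<k$, then $Y$ is empty and we are done.

Assume $n\ge k$ and put $Q=P_{k,n-k}$. Taking the image of $x_1$ gives a map $Y\to G_n/Q$. Its fiber over the base point is
\[
Y_0=\left\{\begin{pmatrix}a&b\\0&d\end{pmatrix}\;\middle|\;a\in G_k,\ b\in M_{k,j},\ d\in M_{n-k,j}\right\}.
\]
So $C_c^\infty(Y,W)=\Ind_Q^{G_n}C_c^\infty(Y_0,W)$. By \eqref{eq:indcommute}, it remains to compute with $Y_0$.

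As an $N$-space, $Y_0$ is the product of $N$ and $G_k\times M_{n-k,j}$. By Lemma~\ref{lem:shapiro} for the trivial subgroup of $N$, summation over $N/N_0$ along the orbits gives
\begin{equation}\label{eq:stepN}
C_c^\infty(Y_0,W)_{[N]}\simeq C_c^\infty(G_k\times M_{n-k,j},W).
\end{equation}
This is equivariant for $L\times Q$, and the unipotent radical of $Q$ acts trivially on the right side.

As a representation of $L$, the right side is compactly induced from the representation $\tau\otimes\omega_{j,n-k}\otimes\rho$ of $G_j$, where $G_j$ acts trivially on $\tau$. Lemma~\ref{lem:shapiro} identifies its image under $(\cdot)_{[L]}$ with $\tau\otimes\Theta_{n-k}(\rho)$, by
\begin{equation}\label{eq:stepL}
[\Psi]_{U_k\times U_j}\mapsto\sum_{a\in G_k/U_k}[\tau(a)\Psi(a,\cdot)]_{U_j}.
\end{equation}
This formula shows that the Levi subgroup of $Q$ acts by $\tau\boxtimes\Theta_{n-k}(\rho)$.
\end{proof}

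\begin{lem}\label{lem:nontrivial}
If $\rho$ is a non-trivial irreducible admissible representation of $G_j$, then $\rho_{[G_j]}=0$.
\end{lem}
\begin{proof}
We have $\rho_{[G_j]}=\Theta_0(\rho)$. By Proposition~\ref{prop:induction}, this functor kills every representation induced from a proper parabolic subgroup. Put $I=I_j(1)$. By Theorem~\ref{thm:classification}(3), the following cases remain.

Suppose that $\rho$ is a character or that $j=1$. Then $\rho=\rho^I$. If $\rho_{[G_j]}\ne0$, Lemma~\ref{lem:hecke} gives a non-zero linear form on $\rho$ which is invariant under the normalizer of $I$. For $j=1$ this normalizer is $G_1$. In general it surjects onto $F^\times$ under $\Nrd$, and every character of $G_j$ factors through $\Nrd$. In both cases $\rho$ is trivial.

Suppose that $\rho=\eta\otimes\St_Q$ for a character $\eta$ and $Q\ne G_j$. The map $(\Ind_Q^{G_j}\eta)^I\to\rho^I$ is surjective \cite{GK14,Ly15}. By Lemma~\ref{lem:hecke}, $\rho_{[G_j]}$ is a quotient of $(\Ind_Q^{G_j}\eta)_{[G_j]}=0$.

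Finally suppose that $\rho$ is supercuspidal and $j\ge2$. Then $\rho^I$ is a supersingular $\mathcal H$-module \cite[Theorem~5.3]{OV18}. The character of $\mathcal H$ on $\one_j$ is not supersingular: in the classification of \cite{Abe19} it is attached to the minimal parabolic subgroup. So it is not a quotient of $\rho^I$, and Lemma~\ref{lem:hecke} gives $\rho_{[G_j]}=0$.
\end{proof}

\subsection{The rank filtration}
For $m=k+j$, let $S_j=G_j\ltimes\overline N_{k,j}$ be the group of matrices $\left(\begin{smallmatrix}1&0\\ *&*\end{smallmatrix}\right)$. It is normalized by $G_k$.

\begin{defn}
For a representation $\pi$ of $G_m$, let $\mathrm D_j\pi$ be the representation $\pi_{[S_j]}$ of $G_{m-j}$.
\end{defn}

Thus $\mathrm D_0\pi=\pi$. For admissible $\pi$, Lemmas~\ref{lem:stages} and~\ref{lem:ordinary} give $\mathrm D_j\pi=(\rR_{m-j}\pi)_{[G_j]}$. Now let $\pi$ be irreducible admissible and $j\ge1$. By Theorem~\ref{thm:classification}(2) and Lemmas~\ref{lem:tail}, \ref{lem:hecke} and~\ref{lem:nontrivial},
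\begin{equation}\label{eq:derivative}
\mathrm D_j\pi=\begin{cases}\sigma&(t(\pi)=j,\ \pi=\sigma\diamond\one_j),\\0&(t(\pi)\ne j).\end{cases}
\end{equation}

\begin{prop}\label{prop:filtration}
Let $\pi$ be a representation of $G_m$. Then $\Theta_n(\pi)$ has a natural decreasing filtration, indexed by $0\le k\le\min(m,n)$, whose $k$-th graded piece is naturally a quotient of
\[
(\mathrm D_{m-k}\pi)\times\one_{n-k}.
\]
The $k$-th term of the filtration is the image of the functions supported in rank at least $k$. The top piece, for $k=0$, is equal to $\pi_{[G_m]}\otimes\one_n$.
\end{prop}
\begin{proof}
Let $Y_k\subset M_{n,m}$ be the set of matrices of rank $k$. By Lemma~\ref{lem:openclosed}, it is enough to identify $C_c^\infty(Y_k,\pi)_{[G_m]}$ with the displayed representation.

Taking the image gives a map $Y_k\to G_n/P_{k,n-k}$. Its fiber over the base point is the orbit $e_kG_m$ of $e_k=\left(\begin{smallmatrix}1_k&0\\0&0\end{smallmatrix}\right)$, and the stabilizer of $e_k$ is $S_{m-k}$. The map $\Phi\mapsto(g\mapsto\pi(g)\Phi(e_kg))$ identifies $C_c^\infty(e_kG_m,\pi)$ with $\cInd_{S_{m-k}}^{G_m}\pi$.

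If $q\in P_{k,n-k}$ has upper left block $a$, then $qe_k=e_k\diag(a,1)$. So under the isomorphism of Lemma~\ref{lem:shapiro}, $q$ acts on $\mathrm D_{m-k}\pi$ through $a$. We conclude by \eqref{eq:indcommute}.
\end{proof}

\subsection{Lifts of the trivial representation}
Let $\phi_{j,l}\in\omega_{j,l}$ be the characteristic function of $M_{l,j}(\cO)$.

\begin{lem}\label{lem:trivial}
For $j\ge1$ and $l\ge0$, the representation $\Theta_l(\one_j)$ has finite length, and its maximal semisimple quotient is $\one_l$.
\end{lem}
\begin{proof}
By \eqref{eq:derivative} and Proposition~\ref{prop:filtration}, only the ranks $0$ and $j$ contribute. So $\Theta_l(\one_j)=\one_l$ if $l<j$. For $l\ge j$ we have an exact sequence
\[
\one_j\times\one_{l-j}\to\Theta_l(\one_j)\to\one_l\to0.
\]
The $K_l$-invariant vector $\xi=[\phi_{j,l}]_{K_j}$ has non-zero image in $\one_l$. We show that it generates $\Theta_l(\one_j)$. This is an analogue of Howe's result on unramified vectors \cite{How79}.

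Let $\psi$ be the characteristic function of the integral matrices whose top $j\times j$ block lies in $K_j$. Let $\mu$ be the M\"obius function of the poset of lattices $\Lambda$ with $\mathfrak p\cO^j\subset\Lambda\subset\cO^j$. Then
\[
\psi=\sum_\Lambda\mu(\Lambda,\cO^j)\,1_{\{x\mid x\cO^j\subset\Lambda\oplus\cO^{l-j}\}}.
\]
Each characteristic function on the right is a $G_l$-translate of $\phi_{j,l}$. So $[\psi]_{K_j}$ lies in the subrepresentation generated by $\xi$.

On the other hand, $\psi$ is supported in rank $j$. Identify $\one_j\times\one_{l-j}$ with the locally constant functions on the Grassmannian. Then $[\psi]_{K_j}$ comes from the characteristic function of the set of graphs of the matrices in $M_{l-j,j}(\cO)$. Its translates include the characteristic functions of all balls in the big cell, and translates of the big cell cover the Grassmannian. So this function generates $\one_j\times\one_{l-j}$, and $\xi$ generates $\Theta_l(\one_j)$.

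Consequently $\Hom_{G_l}(\Theta_l(\one_j),\one_l)$ is one-dimensional, and every irreducible quotient has a non-zero $K_l$-invariant vector. By Lemma~\ref{lem:product}, the only possible non-trivial composition factor is $(\one_j\times\one_{l-j})/\one_l$ with $l>j$. It remains to show that this has no such vector.

Let $f$ be a function on the Grassmannian such that $gf-f$ is a constant $c(g)$ for every $g\in K_l$. Then $c$ is a homomorphism which vanishes on every element having a fixed point. The diagonal and elementary matrices have fixed points and generate $K_l$, so $c=0$. Since $K_l$ is transitive on the Grassmannian, $f$ is constant.
\end{proof}

\begin{lem}\label{lem:junction}
For $i,j\ge1$, the inclusion $\one_{i+j}\subset\one_i\times\one_j$ induces a surjection
\[
\Theta_i(\one_{i+j})\to\Theta_i(\one_i\times\one_j).
\]
\end{lem}
\begin{proof}
By Proposition~\ref{prop:induction} and Lemma~\ref{lem:hecke}, the target is $\one_i\otimes(\one_j)_{[G_j]}$, which is one-dimensional. We follow the class of $\phi=\phi_{i+j,i}$ through the proof of that proposition. Put $N_0=M_{i,j}(\cO)$ and $N_1=\varpi^{-1}N_0$. Since $G_{i+j}=P_{i,j}K_{i+j}$, the class $[\phi]_{K_{i+j}}$ goes to $[[\phi]_{N_0}]_{K_i\times K_j}$.

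The value of $\tr_{N_1/N_0}\phi$ at $(x_1,x_2)$ is zero unless $x_1$ is integral. For integral $x_1$, it is the number of $u\in N_1/N_0$ such that $x_2+x_1u$ is integral. If $x_1\notin K_i$, then $x_1$ has a non-trivial kernel on $N_1/N_0$, and this number is divisible by $p$. Hence $\tr_{N_1/N_0}\phi$ is the characteristic function of $K_i\times N_1$.

The map \eqref{eq:stepN} sends its class to the characteristic function of $K_i$. The map \eqref{eq:stepL} sends the latter to $[1]_{K_j}\ne0$.
\end{proof}

\subsection{Non-vanishing}
\begin{prop}\label{prop:nonvanishing}
Let $\pi$ be an irreducible admissible representation of $G_m$.
\begin{enumerate}
\item If $\Theta_n(\pi)\ne0$, then $\Theta_{n+1}(\pi)\ne0$.
\item We have $\Theta_m(\pi)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
The subspace $M_{n,m}\subset M_{n+1,m}$ is closed and $G_m$-stable. So (1) follows from Lemma~\ref{lem:openclosed}.

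We prove (2). Put $A=C[X^{\pm1}]$ and let $\nu(g)$ be the valuation of $\Nrd(g)$. Let $\pi_A$ be the space $\pi\otimes A$, with $g$ acting by $\pi(g)X^{\nu(g)}$. As $\nu$ vanishes on compact subgroups, $(\omega_{m,m}\otimes\pi_A)^U=(\omega_{m,m}\otimes\pi)^U\otimes A$ for every $U$. The presentation \eqref{eq:relations} then gives
\begin{equation}\label{eq:specialize}
\Theta_m(\pi)=\Theta_m(\pi_A)/(X-1)\Theta_m(\pi_A).
\end{equation}

For $\Phi\in C_c^\infty(M_{m,m},\pi_A)^U$, put
\[
Z([\Phi]_U)=\sum_{g\in G_m/U}\pi_A(g)\Phi(g)\in\pi((X)).
\]
On the support of $\Phi$ the function $\nu$ is bounded below, and it takes each finite value on a compact subset of $G_m$. So the sum is a well-defined Laurent series. It respects \eqref{eq:relations}, and we get an $A$-linear map $Z\colon\Theta_m(\pi_A)\to\pi((X))$. Let $\Theta^\circ\subset\Theta_m(\pi_A)$ be the image of the functions supported on $G_m$. Then $Z(\Theta^\circ)=\pi_A$.

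Let $1\le j\le m$ and $z=\diag(1_{m-j},\varpi1_j)$. We have $\mathrm D_j(\pi_A)=((\rR_{m-j}\pi)_A)_{[G_j]}$. Since $\rR_{m-j}\pi$ is zero or irreducible admissible, $z$ acts on it by a scalar $c_j$. Since $z$ is central in $G_j$, it acts trivially after applying $(\cdot)_{[G_j]}$. Thus $\mathrm D_j(\pi_A)$ is killed by the non-zero polynomial $c_jX^{\nu(z)}-1$.

By Proposition~\ref{prop:filtration}, the product $f$ of these polynomials kills $\Theta_m(\pi_A)/\Theta^\circ$. Multiplication by $f$ therefore embeds the image of $Z$ as a non-zero submodule of the free $A$-module $\pi_A$. On such a submodule $X-1$ is not surjective. Hence it is not surjective on $\Theta_m(\pi_A)$, and \eqref{eq:specialize} proves (2).
\end{proof}

\section{Howe duality}\label{sec:howe}
\subsection{Statement of the theorem}
The following is the precise form of our result.

\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible admissible representation of $G_m$ and put $j=t(\pi)$. For every $n$, the representation $\Theta_n(\pi)$ is admissible of length at most four.
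\begin{enumerate}
\item Assume $j=0$. Then $\Theta_n(\pi)=0$ for $n<m$. For $n\ge m$, it is the irreducible representation $\pi\times\one_{n-m}$.
\item Assume $j\ge1$. Write $\pi=\sigma\diamond\one_j$ and $k=m-j$. Then $\Theta_n(\pi)\ne0$ if and only if
\[
n\ge\begin{cases}k&(t(\sigma)=0),\\k+1&(t(\sigma)>0).\end{cases}
\]
In this range the maximal semisimple quotient of $\Theta_n(\pi)$ is $\sigma\diamond\one_{n-k}$.
\end{enumerate}
\end{thm}

By \eqref{eq:derivative}, at most two of the graded pieces in Proposition~\ref{prop:filtration} are non-zero. By Lemma~\ref{lem:product}, each has at most two composition factors, and these are admissible. This proves the first assertion.

If $j=0$, only the piece of rank $m$ can be non-zero. So $\Theta_n(\pi)=0$ for $n<m$. For $n\ge m$ it is a quotient of $\pi\times\one_{n-m}$, which is irreducible by Lemma~\ref{lem:tail}(2). It is not zero by Proposition~\ref{prop:nonvanishing}. This proves (1).

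From now on we assume $j\ge1$ and keep the notation of (2).

\subsection{Uniqueness of the irreducible quotient}
The functor $\Theta_n$ involves taking invariants, so surjections have to be handled with care.

\begin{lem}\label{lem:surjective}
The surjection $c\colon\sigma\times\one_j\to\pi$ induces a surjection $\Theta_n(c)$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:filtration}, it suffices to show that $\mathrm D_i(c)$ is surjective for every $i$. This is clear for $i=0$, and by \eqref{eq:derivative} the only other case is $i=j$.

The map adjoint to $c$ is the composition
\[
\sigma\boxtimes\one_j\to\rR_k(\sigma\times\one_j)\xrightarrow{\rR_k(c)}\rR_k\pi\simeq\sigma\boxtimes\one_j.
\]
It is not zero, so it is an isomorphism. Thus $\rR_k(c)$ is a split surjection, and it remains surjective after applying $(\cdot)_{[G_j]}$.
\end{proof}

\begin{prop}\label{prop:unique}
If $\Theta_n(\pi)\ne0$, then $n\ge k$, and the maximal semisimple quotient of $\Theta_n(\pi)$ is $\sigma\diamond\one_{n-k}$.
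\end{prop}
\begin{proof}
By Lemma~\ref{lem:surjective} and Proposition~\ref{prop:induction}, we have $l=n-k\ge0$, and $\Theta_n(\pi)$ is a quotient of $\sigma\times\Theta_l(\one_j)$. For an irreducible admissible representation $\pi'$ of $G_n$, we get
\[
\Hom_{G_n}(\Theta_n(\pi),\pi')\hookrightarrow\Hom_{G_k\times G_l}(\sigma\boxtimes\Theta_l(\one_j),\rR_k\pi').
\]
By Theorem~\ref{thm:classification}(2), $\rR_k\pi'$ is zero or of the form $\sigma'\boxtimes\rho'$ with $\sigma'$ and $\rho'$ irreducible admissible. In the second case the right side is
\[
\Hom_{G_k}(\sigma,\sigma')\otimes\Hom_{G_l}(\Theta_l(\one_j),\rho').
\]
By Lemma~\ref{lem:trivial}, this is one-dimensional if $\sigma'\simeq\sigma$ and $\rho'\simeq\one_l$, and zero otherwise. The condition means that $\pi'\simeq\sigma\diamond\one_l$. Finally, $\Theta_n(\pi)$ has finite length with admissible composition factors, so it has an irreducible admissible quotient.
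\end{proof}

\subsection{Completion of the proof}
It remains to find the first occurrence. If $t(\sigma)=0$, then $\pi=\sigma\times\one_j$. For $n\ge k$ we get $\Theta_n(\pi)=\sigma\times\Theta_{n-k}(\one_j)$, which is not zero by Lemma~\ref{lem:trivial}.

Assume $i=t(\sigma)>0$. By Propositions~\ref{prop:unique} and~\ref{prop:nonvanishing}(1), the next two lemmas finish the proof of Theorem~\ref{thm:main}.

\begin{lem}
We have $\Theta_k(\pi)=0$.
\end{lem}
\begin{proof}
Write $\sigma=\tau\diamond\one_i$ and consider the maps
\[
\tau\times\one_{i+j}\xrightarrow{a}\tau\times\one_i\times\one_j\xrightarrow{b}\sigma\times\one_j\xrightarrow{c}\pi.
\]
The only irreducible quotient of the first term is $\tau\diamond\one_{i+j}$. It is not $\pi$, since $t(\pi)=j$. So $cba=0$.

We claim that $\Theta_k$ turns each of the three maps into a surjection. For $a$, apply Proposition~\ref{prop:induction} with first factor $\tau$. This identifies $\Theta_k(a)$ with the map induced by $\Theta_i(\one_{i+j})\to\Theta_i(\one_i\times\one_j)$, which is surjective by Lemma~\ref{lem:junction}. For $b$, apply the same proposition with second factor $\one_j$. This identifies $\Theta_k(b)$ with the surjection $\tau\times\one_i\to\sigma$. For $c$, use Lemma~\ref{lem:surjective}.

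Thus the zero map onto $\Theta_k(\pi)$ is surjective.
\end{proof}

\begin{lem}
We have $\Theta_{k+1}(\pi)\ne0$.
\end{lem}
\begin{proof}
If $j=1$, this is Proposition~\ref{prop:nonvanishing}(2). Assume $j\ge2$, put $\pi_0=\sigma\diamond\one_1$ and consider
\[
\sigma\times\one_j\xrightarrow{a}\sigma\times\one_1\times\one_{j-1}\xrightarrow{b}\pi_0\times\one_{j-1}.
\]
As in the previous proof, $\Theta_{k+1}(a)$ is surjective by Lemma~\ref{lem:junction}, and $\Theta_{k+1}(b)$ is the surjection $\sigma\times\one_1\to\pi_0$. So $\Theta_{k+1}(ba)\ne0$.

By Lemma~\ref{lem:product}, the kernel of $\sigma\times\one_j\to\pi$ is an irreducible representation $I(\bs,J)$ with $k\in J$. By the same lemma, every composition factor $I(\bs,J')$ of $\pi_0\times\one_{j-1}$ has $k\notin J'$. Hence $ba$ vanishes on this kernel and factors through $\pi$. So the non-zero map $\Theta_{k+1}(ba)$ factors through $\Theta_{k+1}(\pi)$.
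\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Part (1) is contained in Theorem~\ref{thm:main}. For $n\ge m$, that theorem and Lemma~\ref{lem:tail} give $\theta_n(\pi)=\pi^{+(n-m)}$, which is part (2).

Let $l=m-n>0$. We determine when $\pi\simeq(\pi')^{+l}$. By Lemma~\ref{lem:tail}(3), this forces $j=t(\pi)=t(\pi')+l>0$. Write $\pi=\sigma\diamond\one_j$. By Lemma~\ref{lem:tail}, there are exactly two possibilities:
\begin{itemize}
\item $l<j$ and $\pi'\simeq\sigma\diamond\one_{j-l}$;
\item $l=j$, $t(\sigma)=0$ and $\pi'\simeq\sigma$.
\end{itemize}
By Theorem~\ref{thm:main}, these are exactly the cases in which $\Theta_n(\pi)\ne0$ and $\theta_n(\pi)\simeq\pi'$. So for $n<m$ we have $\theta_n(\pi)\simeq\pi'$ if and only if $\pi\simeq(\pi')^{+(m-n)}$. By (2), the last condition says that $\theta_m(\pi')\simeq\pi$. This proves (3) for $n<m$, and hence for $n>m$. For $n=m$, both lifts are the identity by (2).
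\end{proof}

\begin{rem}
A supersingular representation $\pi$ of $G_m$ with $m\ge2$ first occurs at $n=m$, and $\Theta_m(\pi)\simeq\pi$. The trivial representation $\one_m$ lifts to $\one_n$ for every $n$. The Steinberg representation of $G_m$ with $m\ge2$ has $t=1$ and first occurs at $n=m$. In this last case the stratum of rank $m-1$ has $\mathrm D_1\ne0$, and yet $\Theta_{m-1}$ vanishes. So the rank filtration alone does not determine the first occurrence.
\end{rem}

\end{document}
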